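\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Nb}{\overline{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Ind}{Ind}

\title{Total degree conditions for powers of Hamiltonian cycles in multipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a multipartite graph on $n$ vertices with parts of order at most $n/r$ contains the $(r-1)$-st power of a Hamiltonian cycle, provided that any two non-adjacent vertices in different parts together have at most $(1/r-o(1))n$ non-neighbors outside their own parts. This is asymptotically best possible for every choice of part sizes, and it proves a conjecture of DeBiasio, Martin, and Molla in a stronger form.
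\end{abstract}

\maketitle

\section{Introduction}

An \emph{$(r-1)$-cycle} in a graph $G$ is a cyclic sequence of distinct vertices in which any $r$ consecutive vertices form a clique; in other words, it is the $(r-1)$-st power of a cycle. It is \emph{Hamiltonian} if it contains every vertex. When $r$ divides $|V(G)|$, a Hamiltonian $(r-1)$-cycle can be cut into a \emph{perfect $K_r$-tiling}, that is, a partition of $V(G)$ into $r$-cliques. Hajnal and Szemer\'edi \cite{HS} showed that minimum degree $(1-\frac1r)n$ forces a perfect $K_r$-tiling when $r$ divides the order $n$, and Koml\'os, S\'ark\"ozy, and Szemer\'edi \cite{KSS} showed that it forces a Hamiltonian $(r-1)$-cycle when $n$ is large.

Now let $G$ be $k$-partite with parts $V_1,\dots,V_k$. Either structure can only exist if every part has order at most $n/r$. One kind of sufficient condition asks every vertex to be adjacent to a given proportion of each other part. This is well understood: the critical proportion is $1-\frac1r$, both for perfect $K_r$-tilings (see Keevash and Mycroft \cite{KM}) and, by a theorem of DeBiasio, Martin, and Molla \cite{DMM}, for Hamiltonian $(r-1)$-cycles.

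Less is known about conditions on the \emph{total} degree, which allow a vertex to concentrate its non-neighbors in a few parts, so that even one $r$-clique cannot be built greedily. For $r=2$, Moon and Moser \cite{MM} treated balanced bipartite graphs, Chen, Faudree, Gould, Jacobson, and Lesniak \cite{CFGJL} treated balanced $k$-partite graphs, and DeBiasio, Krueger, Pritikin, and Thompson \cite{DKPT} treated arbitrary part sizes. For $r\ge3$ the results concern tilings of balanced $r$-partite graphs. Following work of Johansson, Johansson, and Markstr\"om \cite{JJM} on $r=3$, Lo and Sanhueza-Matamala \cite{LS} used a fractional theorem of Aharoni, Berger, and Ziv \cite{ABZ} to show that $\delta(G)\ge(1-\frac{3}{2r}+o(1))n$ suffices. DeBiasio, Martin, and Molla \cite{DMM} asked for extensions of this theorem to unbalanced graphs and to Hamiltonian $(r-1)$-cycles. They conjectured that a perfect $K_r$-tiling exists whenever every $v\in V_i$ has degree at least $(1-\frac1{2r}+\gamma)n-|V_i|$.

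Our main result gives both extensions under a weaker hypothesis. A \emph{missing edge} of $G$ is a pair of non-adjacent vertices in different parts. For $v\in V_i$, let
\[
  \Nb(v)=V(G)\setminus\bigl(V_i\cup N(v)\bigr).
\]

\begin{theorem}\label{thm:main}
For all $r\ge2$ and $\gamma>0$ there is an $n_0$ with the following property. Let $G$ be a multipartite graph on $n\ge n_0$ vertices, with any number of parts, each of order at most $n/r$. If
\begin{equation}\label{eq:hyp}
  |\Nb(u)\cup\Nb(v)|\le\left(\frac1r-\gamma\right)n\qquad\text{for every missing edge $uv$},
\end{equation}
then $G$ has a Hamiltonian $(r-1)$-cycle.
\end{theorem}

Since $|\Nb(v)|=n-|V_i|-\deg(v)$ for $v\in V_i$, we obtain the following at once.

\begin{corollary}\label{cor:degree}
Let $r\ge2$ and $\gamma>0$, and let $G$ be a $k$-partite graph on $n$ vertices with $n/r\ge|V_1|\ge\dots\ge|V_k|$. If $n$ is sufficiently large, then each of the following implies that $G$ has a Hamiltonian $(r-1)$-cycle:
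\begin{enumerate}[label=\textup{(\roman*)}]
\item $\deg(v)\ge\left(1-\frac1{2r}+\gamma\right)n-|V_i|$ for all $i\in[k]$ and $v\in V_i$;
\item $\delta(G)\ge\left(1-\frac1{2r}+\gamma\right)n-\frac12\left(|V_{k-1}|+|V_k|\right)$.
\end{enumerate}
\end{corollary}

Part (i) implies the conjecture of \cite{DMM} and the tiling theorem of \cite{LS}. Combined with a theorem of Lang and Sanhueza-Matamala \cite{LSM1}, our method also gives a bandwidth theorem. A graph has \emph{bandwidth} at most $b$ if its vertices can be ordered so that the ends of each edge are at most $b$ places apart.

\begin{theorem}\label{thm:bandwidth}
For all $r\ge2$, $\Delta$, and $\gamma>0$ there is a $\xi>0$ such that the following holds for large $n$. Let $G$ be an $n$-vertex multipartite graph satisfying condition \textup{(i)} of Corollary~\ref{cor:degree}, and let $F$ be an $n$-vertex graph with maximum degree at most $\Delta$ and bandwidth at most $\xi n$. Then $F\subseteq G$ in each of the following cases:
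\begin{enumerate}[label=\textup{(\alph*)}]
\item every part of $G$ has order at most $(\frac1r-\gamma)n$, and $F$ is $r$-colorable;
\item $G$ has $r$ parts of equal order, and $F$ has a proper $r$-coloring with classes of equal order.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} is asymptotically best possible for all part sizes. Indeed, take any complete multipartite graph on $n$ vertices and delete the edges inside a set $I$ of $\floor{n/r}+1$ vertices. Then $\Nb(u)\cup\Nb(v)\subseteq I$ for every missing edge $uv$, and the independent set $I$ rules out a Hamiltonian $(r-1)$-cycle. If $|V_{k-1}|+|V_k|>n/r$, we can choose $I\subseteq V_{k-1}\cup V_k$ so that $|V_{k-1}\setminus I|$ and $|V_k\setminus I|$ differ by at most one. The resulting graph has minimum degree at least $(1-\frac1{2r})n-\frac12(|V_{k-1}|+|V_k|)-1$. Thus Corollary~\ref{cor:degree}(ii) gives the asymptotic minimum degree threshold, for Hamiltonian $(r-1)$-cycles and for perfect $K_r$-tilings, whenever every two parts together have more than $n/r$ vertices. For balanced $k$-partite graphs with $r\le k<2r$, this threshold is $(1-\frac1{2r}-\frac1k)n$.

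\section{Observations, definitions and tools}\label{sec:tools}

Fix $r\ge2$ and, without loss of generality, $0<\gamma<1/r$.

\begin{observation}\label{obs:merge}
In Theorem~\ref{thm:main} we may assume that every two parts together have more than $n/r$ vertices, and hence that $r\le k\le2r-1$.
\end{observation}

\begin{proof}
If two parts together have at most $n/r$ vertices, delete the edges between them and merge them. This creates no new missing edge, so \eqref{eq:hyp} is preserved.
\end{proof}

It therefore suffices to show that in every sequence of graphs $G$ satisfying the hypotheses of Theorem~\ref{thm:main} and Observation~\ref{obs:merge}, with $n\to\infty$, some member has a Hamiltonian $(r-1)$-cycle. Fix such a sequence and write $V=V(G)$. After passing to a subsequence and relabeling, $k$ is constant and $r|V_i|/n\to a_i$, where
\[
  1=a_1=\dots=a_s>a_{s+1}\ge\dots\ge a_k\qquad\text{and}\qquad 0\le s\le r.
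\]
We call $V_1,\dots,V_s$ the \emph{full} parts. Let $\ell$ be the number of positive $a_i$, and let $E=\bigcup_{i>\ell}V_i$. Since $\sum a_i=r$ and $a_i+a_j\ge1$ for $i\ne j$, there are two possibilities:
\begin{itemize}
\item $s=\ell=r$, and $E$ is either empty or a single part with $o(n)$ vertices; or
\item $s<r$, $\ell=k\ge r+1$, and $E=\emptyset$.
\end{itemize}
Statements about $G$ are made for all sufficiently large $n$ in the sequence. All constants may depend on $r$, $\gamma$, and $a_1,\dots,a_k$.

\begin{definition}[Balanced/large]
A set $U\subseteq V$ is \emph{balanced} if $r$ divides $|U|$ and $|U\cap V_i|=|U|/r$ for all $i\in[s]$. Fix $0<\beta<\gamma$ so small that $|U|\ge(1-\beta)n$ implies
\[
  |U\cap V_i|\ge(1-\gamma)a_in/r\ \text{ for $i\le\ell$}\qquad\text{and}\qquad |U\cap V_i|<|U|/r\ \text{ for $i>s$}.
\]
We call $U$ \emph{large} if $|U|\ge(1-\beta)n$.
\end{definition}

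Note that a balanced set avoids $E$ and can be partitioned into balanced $r$-sets.

\begin{definition}[Proper clique/proper path]
An \emph{$(r-1)$-walk} is a sequence of at least $r$ vertices in which any $r$ consecutive vertices form a clique. It is an \emph{$(r-1)$-path} if no vertex is repeated. Its \emph{ends} are the sequences of its first $r$ and of its last $r$ vertices. A \emph{proper clique} is an ordered clique $(v_1,\dots,v_r)$ with $v_i\in V_i$ for all $i\in[s]$. A \emph{proper path} is an $(r-1)$-path which is a concatenation of proper cliques.
\end{definition}

The vertex set of a proper path is balanced.

\begin{definition}[Twin/rich]
Disjoint proper cliques $(v_1,\dots,v_r)$ and $(v_1',\dots,v_r')$ are \emph{twins} if $v_iv_j'$ is an edge whenever $i\ne j$. A proper clique is \emph{$\zeta$-rich in $U$} if it has at least $\zeta n^r$ twins inside $U$. When $U=V$ we simply say that it is \emph{$\zeta$-rich}.
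\end{definition}

If $K$ and $K'$ are twins, then $KK'$ and $K'K$ are proper paths. Besides the standard inequalities of Chernoff, Hoeffding, and McDiarmid, we use the following theorems of Erd\H{o}s \cite{E} and of Kahn \cite{K}.

\begin{theorem}[Supersaturation]\label{thm:super}
For all $h$, $t$, and $c>0$ there is a $c'>0$ such that the following holds for large $n$. If $|V|=n$ and $\cF\subseteq V^h$ has at least $cn^h$ members, then there are at least $c'n^{ht}$ choices of disjoint ordered $t$-sets $T_1,\dots,T_h$ with $T_1\times\dots\times T_h\subseteq\cF$.
\end{theorem}

\begin{theorem}[Rounding fractional matchings]\label{thm:kahn}
For all $h$ and $\eta>0$ there is a $\delta>0$ with the following property. Suppose that the edges of an $h$-uniform hypergraph have non-negative weights with sum $W$, that the edges containing any one vertex have total weight at most $1$, and that the edges containing any two distinct vertices have total weight at most $\delta$. Then there is a matching with at least $(1-\eta)W$ edges.
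\end{theorem}

\begin{fact}\label{fact:rich}
For every $c>0$ there is a $\zeta>0$ such that, for every $U\subseteq V$, at most $cn^r$ proper cliques inside $U$ fail to be $\zeta$-rich in $U$.
\end{fact}

\begin{proof}
Otherwise Theorem~\ref{thm:super} with $t=2$ gives $c'n^{2r}$ ordered pairs of twins among these cliques. There are at most $\zeta n^{2r}$ such pairs, so any $\zeta<c'$ works.
\end{proof}

\section{Overview of the proof}

The proof has two parts. The first is an exact statement about weighted graphs, which takes the place of the greedy arguments of \cite{DMM}.

\begin{definition}[Pattern/route]
A \emph{pattern} is a multipartite graph $R$ with parts $W_1,\dots,W_k$ and a \emph{mass} function $m:V(R)\to[0,1]$, extended additively to sets, such that $m(V(R))=r$, every part has mass at most $1$, and
\begin{equation}\label{eq:pattern}
  m\bigl(\Nb_R(u)\cup\Nb_R(v)\bigr)<1\qquad\text{for every missing edge $uv$ of $R$}.
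\end{equation}
The parts of mass $1$ are called full and are listed first, as $W_1,\dots,W_s$. Proper cliques of $R$ are defined as in $G$. A \emph{route} is a sequence of proper cliques in which consecutive terms differ in at most one position.
\end{definition}

\begin{lemma}[Pattern lemma]\label{lem:pattern}
Every pattern $R$ has the following properties.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P1} There is a random proper clique which contains each vertex $v$ with probability $m(v)$.
\item\label{P2} If $R$ has at least $r+1$ non-empty parts, then some proper clique has a common neighbor.
\item\label{P3} Any two proper cliques are joined by a route.
\end{enumerate}
\end{lemma}

The second part transfers these properties to $G$. Like Lang and Sanhueza-Matamala \cite{LSM2}, we do this through blow-ups of random subgraphs of bounded order, so the regularity lemma is not needed for Theorem~\ref{thm:main}.

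Let $U$ be large. An \emph{$L$-sample of $U$} consists of $L$ independent uniformly random vertices from $U\cap V_i$ for each $i\in[\ell]$. Those from $V_i$ receive mass $b_i/L$, where $b_i=a_i$ unless we say otherwise. If $U$ is balanced, we also allow the choice $b_i=r|U\cap V_i|/|U|$. In both cases the $b_i$ lie in $(0,1]$ and sum to $r$, and $b_i=1$ exactly when $i\le s$.

\begin{lemma}[Sampling lemma]\label{lem:sample}
For every $\eta>0$ there is an $L$ such that the following holds. Let $U$ be large, and let $X$ be a set of at most $2r$ vertices, each given mass $0$. With probability at least $1-\eta$, an $L$-sample of $U$ consists of distinct vertices outside $X$ which, together with $X$, induce a pattern.
\end{lemma}

\begin{proof}
The vertices are distinct and avoid $X$ with probability $1-o(1)$. Consider two of the at most $\ell L+2r$ vertices, and condition on their being the ends of a given missing edge $uv$. Since $|U\cap V_i|\ge(1-\gamma)b_in/r$, the expected mass that the other vertices place in $\Nb(u)\cup\Nb(v)$ is at most $(1-r\gamma)/(1-\gamma)\le1-\gamma$. The vertices $u$ and $v$ contribute at most $2/L\le\gamma/2$. By Hoeffding's inequality, \eqref{eq:pattern} fails for $uv$ with probability at most $e^{-\gamma^2L/(2\ell)}$. For large $L$, a union bound completes the proof.
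\end{proof}

Let $L_0$ be the value of $L$ for $\eta=1/2$. For each $U$ and $X$ as above, there are then $\Omega(n^{\ell L_0})$ tuples which induce a pattern together with $X$.

\begin{observation}[Lifting routes]\label{obs:lift}
Fix $h$ and $t$, and let $X$ be a set of at most $2r$ vertices. Let $\cF$ be a family of $\Omega(n^h)$ $h$-tuples of distinct vertices outside $X$, each of which induces a pattern together with $X$, where the mass of an entry depends only on its position. Then there are a pattern $R$ on $[h]\cup X$ and $\Omega(n^{ht})$ choices of disjoint ordered $t$-sets $T_1,\dots,T_h$ such that every tuple in $T_1\times\dots\times T_h$ belongs to $\cF$ and induces $R$ together with $X$.

Suppose that a route in $R$ uses each $j\in[h]$ at most $t$ times and each vertex of $X$ at most once. Replacing the occurrences of each $j$ by distinct vertices of $T_j$ gives a proper path in $G$, called a \emph{lift} of the route. If the route has $p$ entries outside $X$, then it has $\Omega(n^p)$ lifts in all.
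\end{observation}

\begin{proof}
There are boundedly many labeled $k$-partite graphs on $[h]\cup X$, so one of them is induced by $\Omega(n^h)$ members of $\cF$. Apply Theorem~\ref{thm:super} to these members. Consecutive terms of a route lift to twins, so a lift is a proper path. Finally, if we always use the vertices of $T_j$ in order, then each lift arises from at most $n^{ht-p}$ choices of $T_1,\dots,T_h$.
\end{proof}

In Section~\ref{sec:lems} we state four lemmas about $G$ and deduce Theorem~\ref{thm:main}. Section~\ref{sec:pattern} contains the proof of the pattern lemma, and Sections~\ref{sec:con} to~\ref{sec:bal} derive the four lemmas from it. Theorem~\ref{thm:bandwidth} is proved in Section~\ref{sec:band}.

\section{Statement of the principal lemmas}\label{sec:lems}

The first three lemmas are the usual ingredients of the absorbing method of R\"odl, Ruci\'nski, and Szemer\'edi \cite{RRS}. The fourth deals with divisibility and with parts of order close to $n/r$. It plays the role of the initial path in the partitioning lemma of \cite{DMM}.

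\begin{lemma}[Connecting lemma]\label{lem:con}
There is an integer $C$ such that for every $\zeta>0$ there is a $\tau>0$ with the following property. If $U$ is large and the proper cliques $K$ and $K'$ are $\zeta$-rich in $U$, then $U$ contains at least $\tau n^C$ proper paths $Q$ on $C$ vertices such that $KQK'$ is an $(r-1)$-walk.
\end{lemma}

We call such a path $Q$ a \emph{connector} from $K$ to $K'$.

\begin{lemma}[Absorbing lemma]\label{lem:abs}
There is a $\zeta>0$ such that for every $\varepsilon>0$ there is an $\alpha>0$ with the following property. If $F$ is a set of $o(n)$ vertices, then $G-F$ contains a proper path $P_{\mathrm{abs}}$ on at most $\varepsilon n$ vertices, with $\zeta$-rich ends, such that for every balanced $Z\subseteq V\setminus V(P_{\mathrm{abs}})$ with $|Z|\le\alpha n$ there is an $(r-1)$-path with vertex set $V(P_{\mathrm{abs}})\cup Z$ and the same ends as $P_{\mathrm{abs}}$.
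\end{lemma}

\begin{lemma}[Covering lemma]\label{lem:cov}
For every $\eta>0$ there is a $\zeta>0$ such that the following holds for each fixed $t$. If $U$ is large and balanced, then all but at most $5\eta n$ vertices of $U$ can be covered by disjoint proper paths in $U$, each of which has $rt$ vertices and has ends that are $\zeta$-rich in $U$.
\end{lemma}

\begin{lemma}[Balancing lemma]\label{lem:bal}
For some $\zeta>0$, there is a (possibly empty) family of disjoint $(r-1)$-paths with $\zeta$-rich ends, covering a set $F$ of $o(n)$ vertices, such that $V\setminus F$ is balanced.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\zeta_0$ be small enough for Lemmas~\ref{lem:abs} and~\ref{lem:bal}. Take the paths and the set $F$ given by Lemma~\ref{lem:bal}. Apply Lemma~\ref{lem:abs} with $\varepsilon=\min\{\beta/3,\zeta_0/(4r)\}$ to obtain $\alpha$ and $P_{\mathrm{abs}}$. The set $U=V\setminus(F\cup V(P_{\mathrm{abs}}))$ is large and balanced. At most $r|V\setminus U|n^{r-1}\le\zeta_0n^r/2$ proper cliques meet $V\setminus U$, so the ends of all paths chosen so far are $(\zeta_0/2)$-rich in $U$. Let $\zeta\le\zeta_0/2$ be small enough for Lemma~\ref{lem:cov} with $\eta=\alpha/10$, and let $\tau$ be given by Lemma~\ref{lem:con}.

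Select each vertex of $U$ independently with probability $\rho=\min\{\alpha,\beta\}/(6r)$. Every vertex lies in at most $Cn^{C-1}$ sequences of length $C$. So, by McDiarmid's inequality and a union bound, there is an outcome in which at most $2\rho n$ vertices are selected and these contain at least $\rho^C\tau n^C/2$ connectors for every ordered pair of proper cliques that are $\zeta$-rich in $U$. Partition $U$ into balanced $r$-sets, and let $Y$ be the union of those which contain a selected vertex. Then $|Y|\le\min\{\alpha,\beta\}n/3$, and $U\setminus Y$ is large and balanced.

Apply Lemma~\ref{lem:cov} to $U\setminus Y$ with a constant $t>4C^2/(\rho^C\tau)$. In total we now have at most $n/t$ disjoint paths, all with ends that are $\zeta$-rich in $U$. Arrange them cyclically and join consecutive ones by disjoint connectors in $Y$. This can be done greedily, since the connectors already chosen have at most $Cn/t$ vertices and so meet at most $C^2n^C/t$ candidates. The result is an $(r-1)$-cycle containing $P_{\mathrm{abs}}$.

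The set $Z$ of uncovered vertices is obtained from $U$ by deleting proper paths, so it is balanced. Moreover, $|Z|\le5\eta n+|Y|\le\alpha n$. Absorbing $Z$ into $P_{\mathrm{abs}}$ gives a Hamiltonian $(r-1)$-cycle.
\end{proof}

\section{Proof of the Pattern Lemma (Lemma~\ref{lem:pattern})}\label{sec:pattern}

Throughout this section, $W=V(R)$ and $H$ is the graph on $W$ formed by the missing edges of $R$. We write $N(\cdot)$ for neighborhoods in $H$, and we call a set \emph{stable} if it spans no edge of $H$. The word ``independent'' is reserved for matroids.

\subsection{Stable bases}

The next lemma is Haxell's alternating tree argument \cite{H}, carried out in a matroid. The existence of stable bases was studied topologically by Aharoni and Berger \cite{AB}; we need the more explicit obstruction below.

\begin{lemma}\label{lem:tree}
Let $M$ be a matroid on $W$ with no stable base. Then there are a stable set $X$ and vertices $y_x\in N(x)$ for $x\in X$ such that $D=\bigcup_{x\in X}\bigl(N(x)\cup N(y_x)\bigr)$ satisfies
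\begin{equation}\label{eq:tree}
  \rk\bigl((W\setminus D)\cup X\bigr)=\rk(W\setminus D)+|X|<\rk(W).
\end{equation}
\end{lemma}

\begin{proof}
Let $S$ be a stable independent set of maximum size, so $|S|<\rk(W)$. Given vertices $y_1,\dots,y_p$, where $p\ge0$, put $X_i=N(y_i)\cap S$ and $X_{<i}=X_1\cup\dots\cup X_{i-1}$. Call $y_1,\dots,y_p$ a \emph{chain} for $S$ if $X_1,\dots,X_{p-1}$ are non-empty and, for every $i\in[p]$,
\begin{itemize}
\item $y_i$ has no neighbor in $X_{<i}\cup\{y_1,\dots,y_{i-1}\}$, and
\item $y_i\notin\spn(S\setminus X_{<i})$.
\end{itemize}
The sets $X_i$ are disjoint, so there are finitely many chains. Choose $S$ and a chain for $S$ so that $(|X_1|,\dots,|X_p|,\infty)$ is lexicographically smallest.

Suppose that $p\ge1$ and $X_p=\emptyset$. The two conditions give $y_p\notin S$, and $S+y_p$ is stable. By the maximality of $S$, the set $S+y_p$ contains a circuit, and by the second condition this circuit meets $X_{<p}$. Let $j$ be least such that it contains some $x\in X_j$. Then $S'=S-x+y_p$ is stable and independent. As $y_p$ is adjacent to none of $y_1,\dots,y_j$, we have $N(y_i)\cap S'=X_i$ for $i<j$ and $N(y_j)\cap S'=X_j-x$. As the circuit avoids $X_{<j}$, we have $\spn(S'\setminus X_{<i})=\spn(S\setminus X_{<i})$ for $i\le j$. Thus $y_1,\dots,y_j$ is a chain for $S'$ with a smaller sequence, a contradiction.

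So all the $X_i$ are non-empty. Let $X$ be their union, and put $y_x=y_i$ for $x\in X_i$. Then $S\setminus X\subseteq W\setminus D$. Extending the chain would make the sequence smaller, so $W\setminus D\subseteq\spn(S\setminus X)$. Hence $\rk(W\setminus D)=|S|-|X|$ and $\rk((W\setminus D)\cup X)=|S|$.
\end{proof}

Note that \eqref{eq:tree} forces $X\ne\emptyset$, and then \eqref{eq:pattern} gives $m(D)<|X|$.

For $q\in\{r,r+1\}$, let $M_q$ be the matroid on $W$ whose independent sets have at most one vertex in each part and at most $q-s$ vertices outside the full parts. A stable independent set of size $q$ is precisely a $q$-clique of $R$ meeting every full part. Every part has mass at most $1$, and the parts that are not full have total mass $r-s$. Therefore
\begin{equation}\label{eq:rank}
  \rk_{M_q}(Y)\ge m(Y)\qquad\text{for all $Y\subseteq W$}.
\end{equation}
In particular $M_r$ has rank $r$. The matroid $M_{r+1}$ has rank $r+1$ if at least $r+1$ parts are non-empty.

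\begin{proof}[Proof of \ref{P2}]
If $M_q$ had no stable base, then Lemma~\ref{lem:tree} and \eqref{eq:rank} would give
\[
  r\ge\rk(W\setminus D)+|X|\ge r-m(D)+|X|>r.
\]
So both $M_r$ and $M_{r+1}$ have stable bases, and \ref{P2} follows.
\end{proof}

\subsection{Fractional tilings}

We adapt the weight reduction argument of Aharoni, Berger, and Ziv \cite{ABZ} (see also \cite{GHH}) from partitions and maximum degrees to matroids and unions of neighborhoods. For $w\in\mathbb{R}^W$, recall that the bases of a matroid $M$ of maximum $w$-weight are the bases of a matroid $M^w$. This matroid is the direct sum, over the values $\lambda$ of $w$, of the minors obtained by restricting $M$ to $\{w\ge\lambda\}$ and contracting $\{w>\lambda\}$.

\begin{proof}[Proof of \ref{P1}]
Let $M=M_r$, and let $\cB$ be the family of its stable bases, which we have seen to be non-empty. We must show that $m$ lies in the convex hull of their indicator vectors. If it does not, then some $w\in\mathbb{R}^W$ satisfies
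\begin{equation}\label{eq:sep}
  w(B)\le w\cdot m-1\qquad\text{for all $B\in\cB$}.
\end{equation}
Let $g(w)=\max\{w(B):B\text{ is a base of }M\}-w\cdot m$. By \eqref{eq:rank}, the vector $m$ lies in the base polytope of $M$, so $g\ge0$. Minimizing $g$ subject to \eqref{eq:sep} is thus a feasible and bounded linear program. Let $w$ be a minimizer.

By \eqref{eq:sep} and $g(w)\ge0$, the matroid $M^w$ has no stable base. Apply Lemma~\ref{lem:tree} to $M^w$, and define
\[
  f(v)=\begin{cases}\max\{1,|N(v)\cap X|\}&\text{if $v\in D$},\\ 0&\text{otherwise.}\end{cases}
\]
Then $f=1$ on $X$. Also, $f$ is at most the sum of the indicators of the sets $N(x)\cup N(y_x)$, so $f\cdot m\le|X|$. Put $w'=w-\delta f$, where $\delta>0$ is so small that every strict inequality between the $w$-weights of two vertices, or of two bases, persists for $w'$. We have
\begin{equation}\label{eq:mass}
  w'\cdot m\ge w\cdot m-\delta|X|.
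\end{equation}
A base of maximum $w'$-weight is a base of $M^w$, so by \eqref{eq:tree} it has at least $|X|+1$ elements in $D$. With \eqref{eq:mass}, this gives $g(w')\le g(w)-\delta$. We obtain a contradiction by showing that $w'$ satisfies \eqref{eq:sep}.

Choose $B\in\cB$ with $w'(B)$ maximum and, subject to this, with $|B\cap X|$ maximum. We claim that every $x\in X\setminus B$ has a neighbor in $B$. Suppose that $x$ does not. Then $B-z+x\in\cB$ for every other element $z$ of the circuit in $B+x$. By the choice of $B$, each such $z$ has either $w'(z)>w'(x)$, or $w'(z)=w'(x)$ and $z\in X$. Since $f(x)=1$, it follows that
\[
  w(z)>w(x),\qquad\text{or}\qquad w(z)=w(x)\ \text{ and }\ z\in(W\setminus D)\cup(X-x).
\]
So $x$ is spanned in $M^w$ by $(W\setminus D)\cup(X-x)$, contrary to \eqref{eq:tree}. This proves the claim.

As $X$ is stable, the neighbors given by the claim lie in $B\setminus X$. Hence
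\[
  f(B)\ge|B\cap X|+\sum_{v\in B\setminus X}|N(v)\cap X|\ge|X|.
\]
By \eqref{eq:sep} and \eqref{eq:mass}, we conclude that $w'(B)\le w\cdot m-1-\delta|X|\le w'\cdot m-1$.
\end{proof}

\subsection{Routes}

Property \ref{P3} is a reconfiguration statement. Buys, Kang, and Ozeki \cite{BKO} proved such a statement for independent transversals under a maximum degree condition, and Wdowinski \cite{W} gave a general topological criterion. We include a short proof of the case of that criterion which we need.

All homology is reduced and has coefficients in $\mathbb{F}_2$. Let $\Ind(F)$ be the complex of stable sets of a graph $F$. Fix $\theta\in(0,1)$ with $m(N(u)\cup N(v))\le\theta$ for all $uv\in E(H)$. The following is a standard application of the exact sequence of Meshulam \cite{Me}.

\begin{lemma}\label{lem:hom}
If $F$ is a subgraph of $H$, $i\ge-1$, and $m(V(F))>(i+1)\theta$, then $\widetilde H_i(\Ind(F))=0$.
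\end{lemma}

\begin{proof}
We use induction on $|E(F)|$. The set $V(F)$ is non-empty, which settles the cases $i=-1$ and $E(F)=\emptyset$. Otherwise let $uv\in E(F)$ and $F'=F-(N_F(u)\cup N_F(v))$, so that $m(V(F'))>i\theta$. The faces of $\Ind(F-uv)$ outside $\Ind(F)$ are the sets $\sigma\cup\{u,v\}$ with $\sigma\in\Ind(F')$. Thus there is an exact sequence
\[
  \widetilde H_{i-1}(\Ind(F'))\longrightarrow\widetilde H_i(\Ind(F))\longrightarrow\widetilde H_i(\Ind(F-uv)),
\]
whose outer terms vanish by induction.
\end{proof}

\begin{proof}[Proof of \ref{P3}]
Add one new \emph{dummy} vertex to each part that is not full, and denote the resulting classes by $W_1^+,\dots,W_k^+$. Let $\cK$ be the join of $\Ind(H)$ with the complex of all sets of at most $k-r$ dummies. For $I\subseteq[k]$, let $W_I=\bigcup_{i\in I}W_i$, and let $\cK_I$ be the subcomplex of $\cK$ induced by $\bigcup_{i\in I}W_i^+$. We first show that
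\begin{equation}\label{eq:vanish}
  \widetilde H_{|I|-1}(\cK_I)=0\qquad\text{for all non-empty $I\subseteq[k]$}.
\end{equation}
Let $d$ be the number of dummies in $\cK_I$. If $1\le d\le k-r$, then $\cK_I$ is a cone. Otherwise put $p=0$ if $d=0$ and $p=k-r$ if $d>k-r$. In both cases the complex on the dummies has homology only in dimension $p-1$, and $m(W_I)\ge|I|-p\ge1$. Lemma~\ref{lem:hom} gives $\widetilde H_{|I|-p-1}(\Ind(H[W_I]))=0$, and \eqref{eq:vanish} follows from the K\"unneth formula for joins.

A \emph{transversal} is a face of $\cK$ with exactly one vertex in each class. Two transversals are \emph{adjacent} if they differ in one class. Let $S$ and $T$ be transversals, and let $S_I$ and $T_I$ be their faces in $\cK_I$. We construct $|I|$-dimensional chains $c_I$ in $\cK_I$, starting with $c_\emptyset=0$, such that
\[
  \partial c_I=S_I+T_I+\sum_{i\in I}c_{I-i}.
\]
Given the chains for the proper subsets of $I$, the right side is a cycle, because each term of its boundary appears twice. So $c_I$ exists by \eqref{eq:vanish}.

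Now take $I=[k]$ and count, modulo $2$, the transversals on each side that lie in the connected component of $S$. A face with $k+1$ vertices contains either no transversal or exactly two, and these are adjacent. So the count on the left is even. No chain $c_{I-i}$ contains a transversal. It follows that $T$ lies in the component of $S$.

Each member of $\cB$ becomes a transversal when its $k-r$ unused classes are filled with dummies. Conversely, deleting the dummies from a transversal leaves a clique of $R$ with at least $r$ vertices which meets every full part. The members of $\cB$ inside one such clique can be transformed into each other by exchanging one vertex at a time. The cliques given by adjacent transversals are either nested or differ by an exchange within a part. Hence any two members of $\cB$ are connected by single exchanges within $\cB$.

Each such exchange takes place within one full part or outside the full parts. So, given $B\in\cB$, every proper clique is joined by a route to some proper ordering of $B$. If $s=r$, there is only one such ordering. If $s<r$, then at least $r+1$ parts are non-empty, and by \ref{P2} we may choose $B$ with a common neighbor $z$. The entries $u,v$ in any two positions greater than $s$ can then be interchanged by the steps $(u,v)\to(z,v)\to(z,u)\to(v,u)$. Thus all proper orderings of $B$ are joined by routes.
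\end{proof}

\section{Proof of the Connecting Lemma (Lemma~\ref{lem:con})}\label{sec:con}

\begin{proof}[Proof of Lemma~\ref{lem:con}]
Put $h=2r+\ell L_0$, $t=h^r$, and $C=rt$. There are at least $\zeta^2n^{2r}/2$ pairs of disjoint proper cliques $J,J'$ in $U$ such that $J$ is a twin of $K$ and $J'$ is a twin of $K'$. For each pair, apply Lemma~\ref{lem:sample} with $X=J\cup J'$. This gives a family $\cF$ of $\Omega(\zeta^2n^h)$ tuples in $U$, each of which consists of $J$, $J'$, and a sample, and induces a pattern.

Apply Observation~\ref{obs:lift} to $\cF$, with no fixed vertices, to obtain a pattern $R$ on $[h]$. By \ref{P3}, there is a route in $R$ from the positions of $J$ to the positions of $J'$. A shortest such route has at most $t$ terms, and by repeating a term we may assume that it has exactly $t$. It has at least $\tau n^C$ lifts $Q$, where $\tau=\tau(\zeta)>0$. Since $T_1\times\dots\times T_h\subseteq\cF$, each lift begins with a twin of $K$ and ends with a twin of $K'$. So $KQK'$ is an $(r-1)$-walk.
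\end{proof}

\section{Proof of the Absorbing Lemma (Lemma~\ref{lem:abs})}\label{sec:abs}

\begin{definition}[Absorber]
Let $X$ be a balanced $r$-set. A proper path $A$ in $G-X$ is an \emph{absorber} for $X$ if some $(r-1)$-path has vertex set $V(A)\cup X$ and the same ends as $A$.
\end{definition}

\begin{fact}\label{fact:link}
Let $x$ be a vertex of mass $0$ in a pattern $R$, lying in a part $W_j$ of positive mass. Let $i\in[r]$, where either $i=j\le s$ or $i,j>s$. Then some proper clique of $R-x$ remains a proper clique when its $i$-th vertex is replaced by $x$.
\end{fact}

\begin{proof}
Since \eqref{eq:pattern} is strict, we still have a pattern after moving a little mass to $x$ from another vertex of $W_j$. By \ref{P1}, the vertex $x$ lies in a proper clique, and we may assume that it is in position $i$. With the original masses, $R-x$ is a pattern and so contains a proper clique. Join these two cliques by a route, using \ref{P3}, and take the first term which does not contain $x$.
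\end{proof}

\begin{lemma}\label{lem:absorbers}
There are constants $C'$ and $c,\zeta>0$ such that every balanced $r$-set has at least $cn^{C'}$ absorbers on $C'$ vertices with $\zeta$-rich ends.
\end{lemma}

\begin{proof}
Write the set as $X=\{x_1,\dots,x_r\}$, with $x_i\in V_i$ for $i\le s$. Let $R$ be any pattern induced by $X$ and an $L_0$-sample of $V$. Then $R_0=R-X$ is also a pattern. For each $i\in[r]$, Fact~\ref{fact:link}, applied to $R_0+x_i$, gives a proper clique $B_i$ of $R_0$ whose $i$-th vertex $u_i$ can be replaced by $x_i$.

Write $\mathbf 1_v$ and $\mathbf 1_K$ for indicator vectors on $V(R_0)$, and let $B_1=(v_1,\dots,v_r)$. Take a route from $B_1$ to $B_i$ in $R_0$. Summing $\mathbf 1_{K'}-\mathbf 1_K$ over its steps $K,K'$ that change position $i$ gives $\mathbf 1_{u_i}-\mathbf 1_{v_i}$. Adding these vectors to $\mathbf 1_{B_1}$, we find integers $c_K$, indexed by the proper cliques of $R_0$, with
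\begin{equation}\label{eq:lattice}
  \sum_{i=1}^r\mathbf 1_{u_i}=\sum_Kc_K\mathbf 1_K.
\end{equation}

By \ref{P3}, there is a route $\sigma$ in $R_0$ which, for every proper clique $K$, contains a run of at least $|c_K|+3r+2$ consecutive copies of $K$. There are boundedly many possibilities for $R$, so by repeating a term we may assume that $\sigma$ has exactly $t$ terms, for a constant $t$ which does not depend on $R$.

Change the length of the run of each $K$ by $c_K$. Then, for each $i$, choose a copy of $B_i$ in the interior of its run, so that the chosen terms are distinct and no two are consecutive, and replace $u_i$ by $x_i$ in this copy. The result is a route $\sigma'$ in $R$ with the same first and last terms as $\sigma$. It uses each $x_i$ once, and by \eqref{eq:lattice} it uses each vertex of $R_0$ exactly as often as $\sigma$ does.

Now apply Lemma~\ref{lem:sample} and Observation~\ref{obs:lift} with the fixed set $X$, and put $C'=rt$. For the resulting pattern $R$, the route $\sigma$ has $\Omega(n^{C'})$ lifts $A$. For each of them, we can lift $\sigma'$ using the same vertices of each $T_j$ and the same ends. So $A$ is an absorber for $X$. By Fact~\ref{fact:rich}, at least half of these absorbers have $\zeta$-rich ends if $\zeta$ is small enough.
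\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:abs}]
Take $C'$, $c$, and $\zeta$ from Lemma~\ref{lem:absorbers}, take $\tau$ from Lemma~\ref{lem:con}, and let $p>0$ be sufficiently small in terms of these constants and $\varepsilon$. Among the proper paths in $G-F$ with $C'$ vertices and $\zeta$-rich ends, select each independently with probability $pn^{1-C'}$. Only $o(n^{C'})$ paths meet $F$. So, by Chernoff's inequality, with high probability at most $2pn$ paths are selected and every balanced $r$-set has at least $cpn/2$ selected absorbers. By Markov's inequality, with probability at least $1/2$ there are at most $2(C'p)^2n\le cpn/8$ intersecting pairs of selected paths. Fix an outcome with all these properties and delete both paths of each intersecting pair. Every balanced $r$-set retains at least $cpn/4$ absorbers.

Using Lemma~\ref{lem:con} with $U=V$, join the remaining paths greedily by disjoint connectors avoiding $F$ to form $P_{\mathrm{abs}}$. This uses at most $2p(C+C')n$ vertices, so for small $p$ a connector is always available and $|V(P_{\mathrm{abs}})|\le\varepsilon n$. Put $\alpha=cp/4$. Given $Z$, partition it into balanced $r$-sets and absorb each of them into a different absorber.
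\end{proof}

\section{Proof of the Covering Lemma (Lemma~\ref{lem:cov})}\label{sec:cov}

Averaging \ref{P1} over samples gives a well-spread fractional tiling. We turn it into a fractional packing of paths by a random walk, a device used for instance by Joos and K\"uhn \cite{JK}.

\begin{proof}[Proof of Lemma~\ref{lem:cov}]
We may assume that $\eta<1/5$. Take $L$ from Lemma~\ref{lem:sample}. Choose an $L$-sample of $U$ with $b_i=r|U\cap V_i|/|U|$, conditioned on its inducing a pattern, and then choose a proper clique in it according to \ref{P1}. Let $\mu$ be the distribution of this clique. A vertex $v\in U\cap V_i$ belongs to the unconditioned sample with probability at most $L/|U\cap V_i|$, and it then has mass $b_i/L$. Hence, for every $v\in U$ and every proper clique $K$,
\begin{equation}\label{eq:mu}
  \sum_{K'\ni v}\mu(K')\le\frac{r}{(1-\eta)|U|}\qquad\text{and}\qquad\mu(K)\le An^{-r},
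\end{equation}
where $A$ is a constant depending on $L$. By Fact~\ref{fact:rich} with $c=\eta/A$, there is a $\zeta>0$ such that the cliques which are not $\zeta$-rich in $U$ have $\mu$-measure at most $\eta$.

Choose $K_1$ according to $\mu$. Obtain $K_{j+1}$ from $K_j$ by resampling positions $1,\dots,r$ in turn, each according to $\mu$ conditioned on the current entries in the other positions. Every intermediate state has distribution $\mu$. These states are the sets of $r$ consecutive vertices of $P=K_1K_2\cdots K_t$, so $P$ is an $(r-1)$-walk.

Call a proper clique $K$ \emph{thin} if, for some $i$, the cliques agreeing with $K$ outside position $i$ have total measure less than $n^{-r+3/4}$. The thin cliques have measure at most $rn^{-1/4}$. From a state that is not thin, any given vertex is chosen next with probability at most $An^{-3/4}$. So with probability $1-o(1)$, no state is thin and $P$ repeats no vertex. Call $P$ \emph{good} if this holds and both of its ends are $\zeta$-rich in $U$. Then $P$ is good with probability at least $1-3\eta$.

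Give each $rt$-set $S\subseteq U$ the weight
\[
  \frac{(1-\eta)|U|}{rt}\,\mathbb{P}\bigl(P\text{ is good and }V(P)=S\bigr).
\]
The total weight is at least $(1-4\eta)|U|/(rt)$, and by \eqref{eq:mu} the weight at each vertex is at most $1$. Two given vertices both lie in $K_1$ with probability $O(n^{-2})$. The probability that $P$ is good and contains both, with the later one outside $K_1$, is $O(n^{-1}\cdot n^{-3/4})$. So the weight at each pair is $O(n^{-3/4})$. Theorem~\ref{thm:kahn} now gives at least $(1-5\eta)|U|/(rt)$ disjoint good paths.
\end{proof}

\section{Proof of the Balancing Lemma (Lemma~\ref{lem:bal})}\label{sec:bal}

\begin{proof}[Proof of Lemma~\ref{lem:bal}]
A \emph{gadget} consists of a proper path $K_1K_2K_3$ on $3r$ vertices and a vertex $z$, its \emph{apex}, which is adjacent to all of them. The apex lies outside the full parts.

Suppose first that $s<r$. A sample has $\ell\ge r+1$ non-empty parts. Apply Lemma~\ref{lem:sample} and Observation~\ref{obs:lift} with $t=3$, and take a proper clique $K$ with a common neighbor $j$ in the resulting pattern, by \ref{P2}. Lifting the route $K,K,K$ and taking the apex from $T_j$ gives $\Omega(n^{3r+1})$ gadgets. If $s=r$, then the same argument with $X=\{z\}$ gives $\Omega(n^{3r})$ gadgets with apex $z$, for every $z\in E$. By Fact~\ref{fact:rich}, for small $\zeta>0$ these bounds remain true when $K_1$ and $K_3$ are required to be $\zeta$-rich.

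Let $c_0=n-r\floor{n/r}$, and let $c_i=\floor{n/r}-|V_i|$ for $i\in[s]$. These numbers are non-negative and their sum $c$ is $o(n)$. If $s=r$, then $c=|E|$. Greedily choose $c$ disjoint gadgets with $\zeta$-rich ends, using each vertex of $E$ as an apex if $s=r$. Turn $c_0$ of them into the $(r-1)$-paths $K_1zK_2K_3$. For each $i\in[s]$, turn $c_i$ of the others into $(r-1)$-paths by replacing the $i$-th vertex of $K_2$ by $z$.

Let $F$ be the set covered by these paths. Then $|F|=3rc+c_0$ and $|F\cap V_i|=3c-c_i$ for $i\in[s]$. Hence $V\setminus F$ has $r(\floor{n/r}-3c)$ vertices, of which $\floor{n/r}-3c$ lie in each full part.
\end{proof}

\section{Proof of Theorem~\ref{thm:bandwidth}}\label{sec:band}

A subgraph of an $n$-vertex graph $G$ is a \emph{$\mu$-approximation} if it has at least $(1-\mu)n$ vertices and each of them has lost at most $\mu n$ neighbors. An $r$-clique is \emph{linked} to a vertex $v$ outside it if $v$ is adjacent to at least $r-1$ of its vertices. Call a graph a \emph{framework} if some closed $(r-1)$-walk traverses all of its $r$-cliques, and these cliques can be given non-negative weights which sum to $1$ at every vertex. The following is a special case of the main theorem of \cite{LSM1}.

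\begin{theorem}[Lang and Sanhueza-Matamala]\label{thm:LSM}
For all $r\ge2$, $\Delta$, and $\mu>0$ there is a $\xi>0$ such that the following holds for large $n$. Let $G$ be an $n$-vertex graph in which every vertex has at least $\mu n^r$ linked $r$-cliques, and let $F$ be an $n$-vertex graph with maximum degree at most $\Delta$ and bandwidth at most $\xi n$. Then $F\subseteq G$ in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item every $\mu$-approximation of $G$ is a framework containing $K_{r+1}$, and $F$ is $r$-colorable;
\item $G$ is $r$-partite with equal parts, every $\mu$-approximation with equal parts is a framework, and $F$ has a proper $r$-coloring with equal classes.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:bandwidth}]
We first check that every vertex $x$ has $\Omega(n^r)$ linked cliques. It suffices to do so along a sequence as in Section~\ref{sec:tools}, since merging parts only deletes edges. Apply Lemma~\ref{lem:sample} and Observation~\ref{obs:lift} with $X=\{x\}$. The resulting pattern contains a proper clique linked to $x$, by Fact~\ref{fact:link} if $x\notin E$ and by \ref{P2} if $x\in E$. This clique has $\Omega(n^r)$ lifts.

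Now return to the original partition. Let $\mu\le\gamma/2$ be small, let $G'$ be a $\mu$-approximation (with equal parts in case (b)), and give each of its vertices mass $r/|V(G')|$. Every vertex of $G'$ lies in at most $(\frac1{2r}-\frac\gamma2)n$ missing edges, so the left side of \eqref{eq:pattern} is at most $(1-r\gamma)/(1-\mu)<1$. Thus $G'$ is a pattern, with no full part in case (a) and with $r$ full parts in case (b). Concatenating the terms of a closed route gives a closed $(r-1)$-walk, so $G'$ is a framework by \ref{P1} and \ref{P3}. In case (a) it contains $K_{r+1}$ by \ref{P2}. Theorem~\ref{thm:LSM} completes the proof.
\end{proof}

\section{Conclusion}

\subsection{Exact version}

We have not determined how far the term $\gamma n$ in Theorem~\ref{thm:main} can be reduced. Lemma~\ref{lem:pattern} has no error term, so the loss arises only in passing from patterns to $G$.

\subsection{Minimum degree version}

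Condition \eqref{eq:hyp} is asymptotically tight for all part sizes, but we obtain the minimum degree threshold only when every two parts together have more than $n/r$ vertices. The other cases are left open here. For balanced $k$-partite graphs, put $t=\floor{k/r}$. Spreading an independent set of size $\floor{n/r}+1$ evenly over $t+1$ parts shows that the threshold is at least
\[
  \left(1-\frac1k-\frac{t}{(t+1)r}-o(1)\right)n.
\]
This is the correct value for $t=1$ by Corollary~\ref{cor:degree}, and for $r=2$ by \cite{CFGJL}. It is natural to ask whether it is correct for all $k$ and $r$.

\begin{thebibliography}{CFGJL}

\bibitem[AB]{AB} R.~Aharoni and E.~Berger, The intersection of a matroid and a simplicial complex, \emph{Trans. Amer. Math. Soc.} 358 (2006), 4895--4917.

\bibitem[ABZ]{ABZ} R.~Aharoni, E.~Berger, and R.~Ziv, Independent systems of representatives in weighted graphs, \emph{Combinatorica} 27 (2007), 253--267.

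\bibitem[BKO]{BKO} P.~Buys, R.~J. Kang, and K.~Ozeki, Reconfiguration of independent transversals, \emph{Random Structures Algorithms} (2025).

\bibitem[CFGJL]{CFGJL} G.~Chen, R.~J. Faudree, R.~J. Gould, M.~S. Jacobson, and L.~Lesniak, Hamiltonicity in balanced $k$-partite graphs, \emph{Graphs Combin.} 11 (1995), 221--231.

\bibitem[DKPT]{DKPT} L.~DeBiasio, R.~A. Krueger, D.~Pritikin, and E.~Thompson, Hamiltonian cycles in $k$-partite graphs, \emph{J. Graph Theory} 94 (2020), 92--112.

\bibitem[DMM]{DMM} L.~DeBiasio, R.~Martin, and T.~Molla, Powers of Hamiltonian cycles in multipartite graphs, \emph{Discrete Math.} 345 (2022), 112747.

\bibitem[E]{E} P.~Erd\H{o}s, On extremal problems of graphs and generalized graphs, \emph{Israel J. Math.} 2 (1964), 183--190.

\bibitem[GHH]{GHH} A.~Graf, D.~G. Harris, and P.~Haxell, Algorithms for weighted independent transversals and strong colouring, \emph{ACM Trans. Algorithms} 18 (2022).

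\bibitem[HS]{HS} A.~Hajnal and E.~Szemer\'edi, Proof of a conjecture of P.~Erd\H{o}s, in \emph{Combinatorial Theory and its Applications II}, North-Holland, 1970, 601--623.

\bibitem[H]{H} P.~E. Haxell, A note on vertex list colouring, \emph{Combin. Probab. Comput.} 10 (2001), 345--347.

\bibitem[JJM]{JJM} A.~Johansson, R.~Johansson, and K.~Markstr\"om, Factors of $r$-partite graphs and bounds for the strong chromatic number, \emph{Ars Combin.} 95 (2010), 277--287.

\bibitem[JK]{JK} F.~Joos and M.~K\"uhn, Fractional cycle decompositions in hypergraphs, \emph{Random Structures Algorithms} 61 (2022), 425--443.

\bibitem[K]{K} J.~Kahn, A linear programming perspective on the Frankl--R\"odl--Pippenger theorem, \emph{Random Structures Algorithms} 8 (1996), 149--157.

\bibitem[KM]{KM} P.~Keevash and R.~Mycroft, A multipartite Hajnal--Szemer\'edi theorem, \emph{J. Combin. Theory Ser. B} 114 (2015), 187--236.

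\bibitem[KSS]{KSS} J.~Koml\'os, G.~N. S\'ark\"ozy, and E.~Szemer\'edi, Proof of the Seymour conjecture for large graphs, \emph{Ann. Comb.} 2 (1998), 43--60.

\bibitem[LSM1]{LSM1} R.~Lang and N.~Sanhueza-Matamala, On sufficient conditions for spanning structures in dense graphs, \emph{Proc. Lond. Math. Soc.} 127 (2023); arXiv:2110.14547.

\bibitem[LSM2]{LSM2} R.~Lang and N.~Sanhueza-Matamala, A hypergraph bandwidth theorem, arXiv:2412.14891.

\bibitem[LS]{LS} A.~Lo and N.~Sanhueza-Matamala, An asymptotic bound for the strong chromatic number, \emph{Combin. Probab. Comput.} 28 (2019), 768--776.

\bibitem[Me]{Me} R.~Meshulam, Domination numbers and homology, \emph{J. Combin. Theory Ser. A} 102 (2003), 321--330.

\bibitem[MM]{MM} J.~Moon and L.~Moser, On Hamiltonian bipartite graphs, \emph{Israel J. Math.} 1 (1963), 163--165.

\bibitem[RRS]{RRS} V.~R\"odl, A.~Ruci\'nski, and E.~Szemer\'edi, A Dirac-type theorem for $3$-uniform hypergraphs, \emph{Combin. Probab. Comput.} 15 (2006), 229--251.

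\bibitem[W]{W} R.~Wdowinski, Hall's theorem for reconfigurations and higher dimensional topological connectedness, arXiv:2511.04863.

\end{thebibliography}

\end{document}
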